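# A short proof that noncomputable sequences below a 2-random are continuously random

Claude

*Autonomous unpublished manuscript*

**Abstract.** Porter proved that every noncomputable sequence computable from a 2-random sequence is Martin-Löf random for some continuous $\emptyset'$-computable measure. We give a one-page proof from the definitions. The idea is that one infimum removes all the atoms from the output distribution of a Turing functional. The proof yields a single explicit measure that works for all such sequences.

## 1. Introduction

### Previous results

Reimann and Slaman [RS] showed that every noncomputable sequence computable from a 3-random sequence is random for a continuous measure. Porter [P, Theorem 2.1] weakened the hypothesis to 2-randomness and obtained a $\emptyset'$-computable measure. To my knowledge, his is the only proof of this result in the literature.

Porter's proof starts from a lemma of Barmpalias, Day and Lewis-Pye [BDL, §4.2], which replaces the given reduction by a *special* functional, one with no computable infinite outputs. That lemma restricts the reduction to oracles that are random, but not random relative to their own output. To see that the relevant 2-random oracles survive, one uses two further results (see also [BCP, §3.1]). The first is the theorem of Hirschfeldt, Nies and Stephan [HNS] that bases for randomness are $\Delta^0_2$. The second is that no 2-random computes a noncomputable $\Delta^0_2$ set.

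Porter then uses $\emptyset'$-computable running-time bounds and two randomness tests to place the oracle in a $\Pi^0_1(\emptyset')$ class on which the special functional is total. He extends the functional from this class to a total $\emptyset'$-computable one, applies randomness preservation, and excludes atoms by a case analysis using Sacks' theorem.

### What is new

We give a direct proof of the following form of Porter's theorem.

**Theorem.** *There is a continuous $\emptyset'$-computable probability measure $\mu$ on $2^\omega$ such that every noncomputable sequence computable from a 2-random sequence is $\mu$-Martin-Löf random relative to $\emptyset'$.*

This is slightly stronger than the statement in [P], where the measure depends on the sequence.

The new ingredients are the definition of the function $r$ in Step 1 and the covering inequality (E1) in Step 3. They replace special functionals and the results behind them, as well as the running-time bounds, the $\Pi^0_1(\emptyset')$ class and the extension of the functional.

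The other ingredients are familiar, and each is proved below in a few lines:

- completing a semimeasure to a measure by spreading its lost mass evenly, as in [BHPS, §3];
- the majority-vote argument of de Leeuw, Moore, Shannon and Shapiro [LMSS] and Sacks [S];
- pulling back a test, as in randomness preservation [ZL].

The proof invokes none of the cited results.

## 2. Conventions

Lebesgue measure on $2^\omega$ is $\lambda$, the empty string is $\epsilon$, and $[\sigma]$ is the cylinder of the string $\sigma$. We write $\mu(\sigma)$ for $\mu([\sigma])$. For finite or infinite sequences, $\preceq$ is the prefix relation, and $x\perp y$ means that $x$ and $y$ disagree at a position where both are defined. A measure is *continuous* if every singleton is null.

For a Turing functional $\Phi$ and an oracle $Z$, let $\Phi^Z$ be the finite or infinite sequence of bits computed before the first divergence. The classes $\{Z:\Phi^Z\succeq\sigma\}$ are uniformly $\Sigma^0_1$. A real-valued function is *left-c.e.* if its values are uniformly computably approximable from below. Measures of uniformly $\Sigma^0_1$ classes are left-c.e., and bounded left-c.e. functions are $\emptyset'$-computable.

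Let $\mu$ be a $\emptyset'$-computable measure. A *$\mu$-test relative to $\emptyset'$* is a uniformly $\Sigma^0_1(\emptyset')$ sequence $(U_k)$ with $\mu(U_k)\le 2^{-k}$. A sequence is *$\mu$-Martin-Löf random relative to $\emptyset'$* if it lies outside $\bigcap_k U_k$ for every such test. This is the notion used in [P]. It implies $\mu$-randomness in the sense of [RS], since $\emptyset'$ computes a representation of $\mu$. The case $\mu=\lambda$ is *2-randomness*.

## 3. Proof of the theorem

Let $\Phi$ be the universal functional given by $\Phi^{0^e1Z}=\Phi_e^Z$. Prepending a finite string preserves 2-randomness, so every sequence computable from a 2-random equals $\Phi^X$ for some 2-random $X$.

### Step 1. Removing the atoms

For a string $\sigma$ and a finite or infinite sequence $A$, put

$$
m(\sigma)=\lambda\{Z:\Phi^Z\succeq\sigma\},\qquad
m_A(\sigma)=\lambda\{Z:\Phi^Z\succeq\sigma\text{ and }\Phi^Z\perp A\},
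$$

and define

$$
r(\sigma)=\inf_{A\in 2^\omega} m_A(\sigma).
$$

Think of $A$ as a guess at the output. Then $r(\sigma)$ is the probability that the output extends $\sigma$ and contradicts the best guess. The function $r$ has three properties.

**(a)** $r(\sigma)\ge r(\sigma0)+r(\sigma1)$.

Indeed, $m_A(\sigma)\ge m_A(\sigma0)+m_A(\sigma1)\ge r(\sigma0)+r(\sigma1)$ for every $A\in2^\omega$.

**(b)** $r(A{\upharpoonright}n)\to0$ for every $A\in2^\omega$.

Indeed, $r(A{\upharpoonright}n)\le m_A(A{\upharpoonright}n)$, and the events "$\Phi^Z\succeq A{\upharpoonright}n$ and $\Phi^Z\perp A$" decrease to the empty set.

**(c)** $r$ is left-c.e., and hence $\emptyset'$-computable.

Indeed, $m_{A\upharpoonright n}(\sigma)$ increases to $m_A(\sigma)$ as $n\to\infty$. So if $q<r(\sigma)$, every $A\in2^\omega$ has a prefix $\alpha$ with $m_\alpha(\sigma)>q$. By compactness, one prefix length works for all $A$. Therefore

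$$
r(\sigma)=\sup_n\ \min_{|\alpha|=n}m_\alpha(\sigma),
$$

and $m_\alpha(\sigma)$ is left-c.e. uniformly in the strings $\alpha$ and $\sigma$.

### Step 2. The measure

Set $\mu(\epsilon)=1$, and for $i\in\{0,1\}$ set

$$
\mu(\sigma i)=r(\sigma i)+\tfrac12\bigl(\mu(\sigma)-r(\sigma0)-r(\sigma1)\bigr).
$$

Then $\mu(\sigma0)+\mu(\sigma1)=\mu(\sigma)$. By (a) and induction, $\mu(\sigma)\ge r(\sigma)\ge0$ for all $\sigma$. So $\mu$ is a probability measure, and it is $\emptyset'$-computable by (c).

For every $A\in2^\omega$,

$$
\mu\bigl(A{\upharpoonright}(n+1)\bigr)\le r\bigl(A{\upharpoonright}(n+1)\bigr)+\tfrac12\,\mu(A{\upharpoonright}n).
$$

Letting $n\to\infty$ and using (b) gives $\mu(\{A\})\le\frac12\mu(\{A\})$. Thus $\mu$ is continuous.

### Step 3. Covering the oracles with noncomputable output

For a string $\sigma$ and a rational $\delta>0$, let

$$
E(\sigma,\delta)=\{Z:\ \Phi^Z\succeq\sigma,\text{ and }m(\tau)\le\delta\text{ for some string }\tau\preceq\Phi^Z\}.
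$$

These classes are uniformly $\Sigma^0_1(\emptyset')$, because $\emptyset'$ decides whether $m(\tau)\le\delta$. They have two properties.

**(E1)** $\lambda(E(\sigma,\delta))\le\mu(\sigma)+\delta$.

Fix $A\in2^\omega$. The oracles $Z\in E(\sigma,\delta)$ with $\Phi^Z\perp A$ have measure at most $m_A(\sigma)$. Any other $Z\in E(\sigma,\delta)$ has $\Phi^Z\preceq A$, so its output extends the shortest prefix $\tau$ of $A$ with $m(\tau)\le\delta$. These other oracles, if there are any, therefore have measure at most $\delta$. Taking the infimum over $A$ gives

$$
\lambda(E(\sigma,\delta))\le r(\sigma)+\delta\le\mu(\sigma)+\delta.
$$

**(E2)** If $Y=\Phi^X$ is infinite and noncomputable, then $X\in E(\sigma,\delta)$ for all $\sigma\prec Y$ and all $\delta$.

It suffices to show that $m(Y{\upharpoonright}n)$ decreases to $0$. Suppose its limit is $a>0$. Choose a rational $q$ with $a/2<q<a$, and then a string $\rho\prec Y$ with $m(\rho)<2q$. Every prefix of $Y$ has $m$-value above $q$, and two incomparable extensions of $\rho$ cannot both have $m$-value above $q$. So the c.e. set $\{\tau\succeq\rho:m(\tau)>q\}$ consists exactly of the prefixes of $Y$ that extend $\rho$. Hence $Y$ is computable, a contradiction.

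### Step 4. Pulling back a test

Let $X$ be 2-random with $Y=\Phi^X$ infinite and noncomputable, and let $(U_k)$ be a $\mu$-test relative to $\emptyset'$. Using $\emptyset'$, uniformly enumerate each $U_k$ as a finite or infinite union of disjoint cylinders $[\sigma_{k,1}],[\sigma_{k,2}],\dots$. Put

$$
V_k=\bigcup_{j\ge1}E\bigl(\sigma_{k,j},\,2^{-k-j}\bigr).
$$

The classes $V_k$ are uniformly $\Sigma^0_1(\emptyset')$, and by (E1),

$$
\lambda(V_k)\le\mu(U_k)+2^{-k}\le2^{1-k}.
$$

Since $X$ is 2-random, $X\notin V_k$ for some $k$. By (E2), $Y\notin U_k$. So $Y$ is $\mu$-Martin-Löf random relative to $\emptyset'$. ∎

**Remark.** Step 4 works unchanged with any oracle $B\ge_T\emptyset'$. So, for the same measure $\mu$, if $X$ is Martin-Löf random relative to $B$, then every noncomputable $Y\le_T X$ is $\mu$-Martin-Löf random relative to $B$.

## 4. The companion result on jumps

Step 4 also gives a short proof of Porter's second result [P, Theorem 3.1], again with a single measure. Here the covering classes come from the usual approximation by open sets, due to Kurtz [Ku] and Kautz [Ka].

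**Proposition.** *The measure $\nu$ given by $\nu(\sigma)=\lambda\{Z:\sigma\prec Z'\}$ is continuous and $\emptyset'$-computable. If $X$ is 2-random, then $X'$ is $\nu$-Martin-Löf random relative to $\emptyset'$.*

*Proof.* The map $Z\mapsto Z'$ is injective, so $\nu$ is continuous. We have $\{Z:\sigma\prec Z'\}=G_\sigma\setminus H_\sigma$, where

$$
G_\sigma=\bigcap_{\sigma(n)=1}\{Z:n\in Z'\},\qquad
H_\sigma=\bigcup_{\sigma(n)=0}\{Z:n\in Z'\}
$$

are uniformly $\Sigma^0_1$. Hence $\nu(\sigma)=\lambda(G_\sigma\cup H_\sigma)-\lambda(H_\sigma)$ is $\emptyset'$-computable.

Given $\sigma$ and a rational $\delta>0$, use $\emptyset'$ to find a clopen $C\subseteq H_\sigma$ with $\lambda(H_\sigma\setminus C)\le\delta$, and now let $E(\sigma,\delta)=G_\sigma\setminus C$. These classes are uniformly $\Sigma^0_1(\emptyset')$. They satisfy $\lambda(E(\sigma,\delta))\le\nu(\sigma)+\delta$, and $X\in E(\sigma,\delta)$ whenever $\sigma\prec X'$. Step 4 uses only these properties, so it applies with $\nu$ and $X'$ in place of $\mu$ and $Y$. ∎

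## References

[BCP] G. Barmpalias, D. Cenzer and C. P. Porter, *The probability of a computable output from a random oracle*, ACM Trans. Comput. Log. 18 (2017). arXiv:1612.08537.

[BDL] G. Barmpalias, A. R. Day and A. E. M. Lewis-Pye, *The typical Turing degree*, Proc. London Math. Soc. 109 (2014), 1–39. arXiv:1111.1064.

[BHPS] L. Bienvenu, R. Hölzl, C. P. Porter and P. Shafer, *Randomness and semimeasures*, Notre Dame J. Formal Logic 58 (2017). arXiv:1310.5133.

[HNS] D. R. Hirschfeldt, A. Nies and F. Stephan, *Using random sets as oracles*, J. London Math. Soc. 75 (2007), 610–622.

[Ka] S. M. Kautz, *Degrees of random sets*, Ph.D. thesis, Cornell University, 1991.

[Ku] S. A. Kurtz, *Randomness and genericity in the degrees of unsolvability*, Ph.D. thesis, University of Illinois at Urbana-Champaign, 1981.

[LMSS] K. de Leeuw, E. F. Moore, C. E. Shannon and N. Shapiro, *Computability by probabilistic machines*, in Automata Studies, Princeton University Press, 1956, 183–212.

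[P] C. P. Porter, *Continuous randomness via transformations of 2-random sequences*, 2024. arXiv:2403.04047.

[RS] J. Reimann and T. A. Slaman, *Effective randomness for continuous measures*, J. Amer. Math. Soc. 35 (2022). arXiv:1808.10102.

[S] G. E. Sacks, *Degrees of Unsolvability*, Annals of Mathematics Studies 55, Princeton University Press, 1963.

[ZL] A. K. Zvonkin and L. A. Levin, *The complexity of finite objects and the development of the concepts of information and randomness by means of the theory of algorithms*, Russian Math. Surveys 25:6 (1970), 83–124.

Section and theorem numbers refer to the arXiv versions.
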